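# Discrete cmc surfaces from ring patterns: a factorization and a contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko, Hoffmann and Smeenk construct discrete surfaces of constant mean curvature (cmc) in $\mathbb R^3$ and $\mathbb R^{2,1}$ from orthogonal ring patterns. In $\mathbb R^{2,1}$ they also obtain existence and uniqueness for boundary value problems. We give a short, self-contained proof of both results. Factoring one complex number yields a half-angle formula for two orthogonal rings. This formula closes up the surface, in both signatures and for all signs of the radii. In the hyperbolic plane it also reduces the boundary value problem to Banach's fixed point theorem. No elliptic functions and no variational principle are used.

## 1. Introduction

### Previous results

Discrete cmc surfaces made of touching spheres were introduced by Hoffmann [H]. Tellier, Hauswirth, Douthe and Baverel [THDB] used spherical ring patterns to generate them. The main result of Bobenko, Hoffmann and Smeenk [BHS] has three parts.

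* **Construction.** A spherical or hyperbolic orthogonal ring pattern lifts to the Gauss map of a cmc pair, unique up to translation (Theorems 6.1 and 12.1).
* **Converse.** The Gauss map of a cmc pair is a two-sphere Koebe net, the mean curvature is $1$, and the net projects to a ring pattern (Theorems 3.6, 3.9, 4.6, 10.4 and 11.1).
* **Boundary value problems.** In $\mathbb R^{2,1}$, Dirichlet or Neumann data on a rectangle determine a unique cmc pair (Theorem 12.2).

Their construction passes through a dual pair of Koebe nets and Jacobi elliptic functions. It closes two one-forms by reflecting a quadrilateral and taking a half sum and a half difference. The argument is written for embedded quadrilaterals in $\mathbb R^3$, and the other cases are left to analogy.

The step that [BHS] call the most nontrivial is finding the ring pattern. It is imported from Bobenko [B], who expresses the angles through Jacobi functions of complex arguments, builds a functional from an elliptic generalization of the dilogarithm, proves its convexity, and locates its critical points. I know of no other proof. Bücking's 2026 convergence theorem [Bü] relies on this one, and the 2026 rigidity theorem of Xiong and Xu [XX] for spherical patterns is also variational.

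### What is new

We prove all three parts from the definitions, with three simplifications.

1. A two-line factorization shows that the angle at a ring $x$ subtended by a neighbour $y$ satisfies $\tan(\theta_{xy}/2)=D_y/E_x$, where $D$ and $E$ are elementary functions of one radius. This is the only closing condition to check, and there are no cases.
2. Given Christoffel duality, the Moutard and Darboux equations that define a cmc pair reduce to one orthogonality per edge.
3. In the hyperbolic plane, $\log D$ is a contracting function of $\log E$. Existence and uniqueness follow together, for Dirichlet and Neumann data alike.

The same proof covers mixed boundary data, branch points and infinite graphs. Section 7 matches our statement with the wording of [BHS], which needs small corrections concerning signs. We do not treat their minimal surface limits or their examples.

The half-angle formula is a curved analogue of the observation in [BHR] that planar ring patterns obey the circle pattern equation. Adjusting each radius to fit its neighbours is Thurston's iteration for circle packings (see [CS]). That monotone maps commuting with constants are nonexpansive is classical [CT].

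## 2. Definitions and statement

**The graph.** Let $G$ be an oriented, locally finite quadrangulation of a disc or of the plane. Its edges carry signs $\sigma_e=+1$ (horizontal) or $-1$ (vertical), alternating around each face.

The letters $v,e,f$ denote vertices, edges and faces, and $x,y$ denote vertices or faces. A *corner* $v\sim f$ is an incident vertex and face, and $\deg x$ is the number of corners at $x$. For incident pairs put
$$\sigma_{ve}=\sigma_e,\qquad \sigma_{fe}=-\sigma_e .$$

**The space.** Give $\mathbb R^3$ the form $\langle a,b\rangle=a_1b_1+a_2b_2+\varepsilon a_3b_3$.

* For $\varepsilon=1$, let $M$ be the unit sphere and $(C,S,T)=(\cos,\sin,\tan)$.
* For $\varepsilon=-1$, let $M$ be the upper sheet of $\langle p,p\rangle=-1$ and $(C,S,T)=(\cosh,\sinh,\tanh)$.

Orient $M$. For a parameter $0<q<1$ put
$$\tau=q^{-\varepsilon/2},\qquad \lambda=\tfrac14(q^{-1}-q)=\tfrac{\varepsilon}{4}(\tau^2-\tau^{-2}).$$

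### Ring patterns

A ring has a signed inner radius $r$ and an outer radius $R>0$, related by
$$C(r)=\tau^2C(R).\tag{1}$$
On the sphere we require $|r|,R<\pi/2$.

An *orthogonal ring pattern* has a ring $(r_x,R_x)$ with centre $p_x\in M$ for each vertex and face $x$, and a contact point $p_e\in M$ for each edge. Put $\rho_{xe}=r_x$ if $\sigma_{xe}=1$, and $\rho_{xe}=R_x$ otherwise. We require a *cross* at each edge $e$. This is a family of unit speed geodesics with
$$\gamma_{xe}(0)=p_e,\qquad \gamma_{xe}(\rho_{xe})=p_x,$$
whose initial velocities advance by positive quarter turns as $x$ runs counterclockwise through the vertices and faces at $e$.

If $e,y,e'$ follow each other counterclockwise around $x$, let $\theta_{xy}$ be the angle at $p_x$ from the velocity of $\gamma_{xe}$ to that of $\gamma_{xe'}$. Lemma 1 will show that $0<\theta_{xy}<\pi$. The *cone angle* at $x$ is $\Theta_x=\sum_{y\sim x}\theta_{xy}$.

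The *lift* of the pattern is
$$n_e=\tau^{\sigma_e}p_e,\qquad n_v=\frac{\tau^{\sigma_e}}{C(\rho_{ve})}\,p_v,\qquad n_f=\tau^{\sigma_e}C(\rho_{fe})\,p_f.\tag{2}$$
By (1), $n_v$ and $n_f$ do not depend on $e$. This is the centrally extended two-sphere Koebe net of [BHS].

For each ring define $D,D^*,E,E^*$ by
$$\begin{aligned}D-D^*&=\tau\, T(r),& D+D^*&=\tau^{-1}T(R),\\ E-E^*&=\tau^{-1}S(r),& E+E^*&=\tau\, S(R).\end{aligned}\tag{3}$$
From $\varepsilon T^2=C^{-2}-1$, $\varepsilon S^2=1-C^2$ and (1) we get
$$DD^*=EE^*=\lambda .$$
The two sums in (3) are positive, so all four numbers are positive.

### Cmc pairs

A *touching net* $c$ maps each face $f$ to a convex quadrilateral, lying in a spacelike plane and circumscribed about a circle. The circle has centre $c_f$ and radius $d_f$, and touches the side $e$ at $c_e$. The distance $d_v$ from $c_v$ to $c_e$ must depend only on $v$. Thus the spheres with centres $c_v$ and radii $d_v$ touch along the edges.

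Let $c,c^*$ be touching nets with $d_vd_v^*=\lambda$ for a constant $\lambda>0$. Choose signed radii $\delta_v=\pm d_v$ such that $\delta_v\delta_{v'}$ has sign $\sigma_e$ on each edge $e=vv'$. This is possible because $G$ is simply connected and each face has two vertical edges. Put $\delta^*_v=-\lambda/\delta_v$. The Möbius coordinates of the spheres are
$$s_v=X_v/\delta_v,\qquad X_v=\bigl(c_v,\;1,\;\langle c_v,c_v\rangle-d_v^2\bigr)\in\mathbb R^5,$$
and likewise $s_v^*=X_v^*/\delta_v^*$.

Call $(y_1,y_2,y_3,y_4)$ *Moutard* if $y_3-y_1$ is a multiple of $y_4-y_2$. Then $(c,c^*)$ is a *cmc pair* (an S$_1$-cmc pair in [BHS]) if the following hold.

* **Isothermic:** $s$ and $s^*$ are Moutard on each face.
* **Christoffel:** on each edge,
$$c^*_{v'}-c^*_v=\frac{\lambda}{\delta_v\delta_{v'}}\,(c_{v'}-c_v).\tag{4}$$
* **Darboux:** $(s_v,s_{v'},s^*_{v'},s^*_v)$ is Moutard on each edge. If $\varepsilon=-1$, each $c_v^*-c_v$ is also timelike.

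The *Gauss map* is $n=c^*-c$, on vertices, edges and faces. The *mean curvature* of a face is $H=-A(c,n)/A(c,c)$, where $A$ is the mixed area [BPW]. The pair is *positively oriented* if each $n_f$ is a positive multiple of a point $p_f\in M$ and the face $c(f)$ runs counterclockwise in a plane parallel to $T_{p_f}M$.

### Theorem

**(a)** *The lift of any orthogonal ring pattern is the Gauss map of a positively oriented cmc pair. This pair is unique up to translation, and its radii are*
$$(d_v,d_v^*)=(D_v,D_v^*),\qquad (d_f,d_f^*)=(E_f,E_f^*).\tag{5}$$

**(b)** *Every cmc pair has $H=1$. Its Gauss map has planar faces, and its edge lines alternately touch two spheres $\langle z,z\rangle=\kappa\pm2\lambda$, for a constant $\kappa$. After a dilation, every positively oriented pair arises by (a) from exactly one ring pattern.*

**(c)** *Let $\varepsilon=-1$ and fix $q$. At each face and each interior vertex prescribe $\Theta_x\in2\pi\mathbb Z$ with $0<\Theta_x<\pi\deg x$; in degree four this means $\Theta_x=2\pi$. At each boundary vertex prescribe either $r_v\in\mathbb R$ or $\Theta_v\in(0,\pi\deg v)$. Then, up to isometry, exactly one ring pattern has these data, and hence exactly one corresponding cmc pair.*

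## 3. The half-angle formula

Given radii and crosses, define $d,d^*$ by (5), and put
$$u_{ve}=\gamma_{ve}'(0),\qquad u_{fe}=\gamma_{fe}'(\rho_{fe}).$$
Geodesics of $M$ have the form $C(t)p+S(t)u$, so
$$p_v=C(\rho_{ve})p_e+S(\rho_{ve})u_{ve},\qquad p_e=C(\rho_{fe})p_f-S(\rho_{fe})u_{fe}.$$
By (2) and (3), both equations say
$$n_x-n_e=(d_x-\sigma_{xe}d_x^*)\,u_{xe}.\tag{6}$$

Parallel transport along $\gamma_{fe}$ fixes $u_{ve}$, because this vector is normal to the plane of that geodesic. Write $i$ for the positive quarter turn in $T_{p_f}M$ and traverse $\partial f$ counterclockwise. The cross condition then reads
$$u_{ve}=-i\,u_{fe}\ \text{ if $e$ enters $v$},\qquad u_{ve}=i\,u_{fe}\ \text{ if $e$ leaves $v$}.\tag{7}$$

**Lemma 1.** *Let $e,y,e'$ follow each other counterclockwise around $x$. Fix the radii, and take crosses at $e$ and $e'$ that give the same centre $p_x$. They give the same centre $p_y$ if and only if*
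$$\theta_{xy}=2\arctan\frac{D_y}{E_x}.\tag{8}$$

*Proof.* The statement is unchanged if we exchange the words "vertex" and "face" and reverse the signs $\sigma_e$. So let $x=f$ and $y=v$, and put $t=\sigma_e\lambda/(d_vd_f)$. Compute $n_f-n_v$ from (6) and (7), once through $e$ and once through $e'$. Since $d^*=\lambda/d$, the two results factor:
$$\begin{aligned}
\bigl[(d_f+\sigma_ed_f^*)+i(d_v-\sigma_ed_v^*)\bigr]u_{fe}&=(1-it)\,(d_f+id_v)\,u_{fe},\\
\bigl[(d_f-\sigma_ed_f^*)-i(d_v+\sigma_ed_v^*)\bigr]u_{fe'}&=(1-it)\,(d_f-id_v)\,u_{fe'}.
\end{aligned}$$
As $1-it\ne0$, they agree if and only if
$$(d_f+id_v)\,u_{fe}=(d_f-id_v)\,u_{fe'}.\tag{9}$$
This says $\theta_{fv}=2\arg(d_f+id_v)$, which is (8). ∎

## 4. A criterion for cmc pairs

**Lemma 2.** *Let $c,c^*$ be touching nets satisfying $d_vd_v^*=\lambda$ and (4). Then both are isothermic. The quadruple $(s_v,s_{v'},s^*_{v'},s^*_v)$ on an edge $e=vv'$ is Moutard if and only if $c_e^*-c_e$ is orthogonal to $c_{v'}-c_v$.*

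*Proof.* Translations act linearly on the vectors $X_v$, so we may choose the origin freely.

For a face with vertices $1,2,3,4$, take the origin at $c_f$. Then $X_j=(c_j,1,d_f^2)$. Summing (4) around the face gives
$$0=\sum_j\frac{X_{j+1}-X_j}{\delta_j\delta_{j+1}}
=\Bigl(\frac1{\delta_2}-\frac1{\delta_4}\Bigr)(s_3-s_1)-\Bigl(\frac1{\delta_1}-\frac1{\delta_3}\Bigr)(s_4-s_2).$$
Since $\delta_2$ and $\delta_4$ have opposite signs, $s$ is Moutard. Relation (4) is symmetric in the two nets, so $s^*$ is Moutard too.

For an edge, take the origin at $c_e$ and write $\Delta$ for the difference from $v$ to $v'$. The last coordinate of $\Delta X$ is $0$, and that of $\Delta X^*$ is $2\langle c_e^*,\Delta c^*\rangle$. Hence, by (4),
$$\delta_v(s^*_{v'}-s_v)-\delta_{v'}(s_v^*-s_{v'})
=\Delta X-\frac{\delta_v\delta_{v'}}{\lambda}\Delta X^*
=\bigl(0,\,0,\,-2\langle c_e^*,\Delta c\rangle\bigr).$$
If the right side vanishes, the quadruple is Moutard. Conversely, if it is Moutard, the right side is a multiple of $s_v^*-s_{v'}$. The entries $(c/\delta,1/\delta)$ determine a sphere, so no nonzero difference of two spheres has the form $(0,0,*)$. Thus the right side vanishes. ∎

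## 5. Proof of (a) and (b)

**Construction.** Given a ring pattern, define $c$ by
$$c_e-c_x=d_x\,u_{xe}.\tag{10}$$
By (7), the condition that these increments sum to zero around the corner quadrilateral $(f,e,v,e')$ is exactly (9). Since $G$ is simply connected, $c$ exists and is unique up to translation. Put $c^*=c+n$. By (6),
$$c^*_e-c^*_x=\sigma_{xe}\,d^*_x\,u_{xe}.\tag{11}$$

Around a face, $u_{fe}$ turns through four angles in $(0,\pi)$, hence through $2\pi$ in total. So $\sigma_{fe}u_{fe}$ turns through four angles in $(-\pi,0)$, with total $-2\pi$. By (7), the points $c_v$ and $c_v^*$ lie on the tangents to the face circles at $c_e$ and $c_e^*$. Therefore $c$ and $c^*$ are touching nets with radii (5), and the faces of $c$ run counterclockwise.

Along an edge,
$$\Delta c=(d_v+d_{v'})\,u_{ve},\qquad \Delta c^*=\sigma_e(d^*_v+d^*_{v'})\,u_{ve},$$
which gives (4). Also $n_e\perp u_{ve}$, and $n_v$ is timelike when $\varepsilon=-1$. By Lemma 2, $(c,c^*)$ is a positively oriented cmc pair.

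**The Gauss map of an arbitrary pair.** Now let $(c,c^*)$ be any cmc pair, and define unit vectors $u_{xe}$ by (10). By (4), passing to $c^*$ reverses exactly one side at each corner, and so reverses the orientation of each face. It multiplies side directions by $\sigma_e$, and hence outer normals by $-\sigma_e$. Thus (11) holds, and subtraction gives (6).

Lemma 2 gives $n_e\perp u_{ve}$. By (6), $n_f$ is then orthogonal to all four sides of $c(f)$, and the face $n(f)$ lies in the parallel plane through $n_f$. Pythagoras' theorem applied to (6) gives
$$\langle n_e,n_e\rangle-2\sigma_e\lambda=\langle n_v,n_v\rangle-d_v^2-d_v^{*2}.$$
The left side depends only on $e$ and the right side only on $v$, so both equal a constant $\kappa$. The edge line $n_e+\mathbb Ru_{ve}$ therefore touches the sphere $\langle z,z\rangle=\kappa+2\sigma_e\lambda$ at $n_e$.

Twice the mixed area of two parallel polygons is the sum of the support distances of one times the signed side lengths of the other. Here this gives
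$$2A(c,c^*)=d_f\sum_{e=vv'\subset\partial f}\sigma_e\,(d_v^*+d_{v'}^*)=0,$$
because each vertex lies on one side of each sign. So $A(c,n)=-A(c,c)$, that is, $H=1$.

**Recovering the pattern.** Suppose the pair is positively oriented. By (6), $n_e$ is an orthogonal projection of $n_v$ along a spacelike vector, and $n_f$ is such a projection of $n_e$. So all these vectors are nonzero, and they lie in the same time cone if $\varepsilon=-1$. They are thus positive multiples of points $p_v,p_e,p_f\in M$.

The numbers $\kappa\pm2\lambda$ both have sign $\varepsilon$. A unique dilation makes their product $1$. They then equal $\varepsilon\tau^{\pm2}$, where $\tau=q^{-\varepsilon/2}$ for a unique $q\in(0,1)$.

Now read the derivation of (6) backwards. Define $\rho_{ve}$ and $\rho_{fe}$ by
$$\tau^{\sigma_e}T(\rho_{ve})=d_v-\sigma_{ve}d_v^*,\qquad \tau^{\sigma_e}S(\rho_{fe})=d_f-\sigma_{fe}d_f^*.$$
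By (6), the geodesic with velocity $u_{ve}$ at $p_e$ reaches $p_v$ in time $\rho_{ve}$. Likewise, the geodesic with velocity $u_{fe}$ at $p_f$ runs from $p_e$ to $p_f$ in time $\rho_{fe}$, and (2) holds.

These times depend only on $x$ and $\sigma_{xe}$, so they define $r_x$ and $R_x>0$. Comparing (2) for the two kinds of edges gives (1). Positive orientation gives (7), so the geodesics form crosses. We have found a ring pattern with lift $n$ for which (5) and (10) hold. The given pair is therefore the one constructed from this pattern.

**Uniqueness.** The lift determines $q$ and all the points $p$. At each edge some $\rho_{xe}$ is an outer radius, hence positive. This fixes $\gamma_{xe}$, then the cross, and then the signed radii. So the lift determines the pattern, and by (10) it determines the positively oriented pair up to translation. This proves (a) and (b). ∎

## 6. Proof of (c)

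**Lemma 3.** *Given radii, define the angles $\theta_{xy}$ by (8). The radii belong to a ring pattern if and only if $\Theta_x\in2\pi\mathbb Z$ at every face and every interior vertex. The pattern is unique up to an orientation preserving isometry of $M$.*

*Proof.* Necessity follows from Lemma 1. For sufficiency, note that a cross at $e$ is determined by any one centre $p_x$ together with the velocity of $\gamma_{xe}$ there.

Place one cross. Pass from edge to edge across a corner $v\sim f$ by keeping $p_f$ fixed and turning the velocity there through $\theta_{fv}$, with the sign of the direction of travel around $f$. By Lemma 1 this move is forced, and it also keeps $p_v$ fixed. By Lemma 1 again, it turns the velocity at $p_v$ through $\theta_{vf}$, with the sign of the direction of travel around $v$.

Going once around a face or an interior vertex $x$ therefore rotates the cross about $p_x$ through $\Theta_x$, which restores it. Since $G$ is simply connected, these loops generate all loops of moves. So the crosses and centres are defined consistently. ∎

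It remains to find the radii. Let $\varepsilon=-1$, so that $\tau^2=q$, and write
$$E=\sqrt\lambda\,e^{\xi},\qquad D=\sqrt\lambda\,e^{\eta}.$$
By (3), $\sinh r=\sqrt{1-q^2}\,\sinh\xi$. So $\xi$ is a coordinate on the whole line of signed radii. By (1) and (3),
$$\tanh\eta=\frac{D-D^*}{D+D^*}=q\,\frac{\tanh r}{\tanh R}=\frac{\sinh r}{\sinh R}=q\,\frac{E-E^*}{E+E^*}=q\tanh\xi .$$
Thus $\eta=h(\xi):=\operatorname{artanh}(q\tanh\xi)$. The function $h$ is bounded, and
$$0<h'(\xi)=q\,\frac{1-\tanh^2\xi}{1-q^2\tanh^2\xi}\le q.\tag{12}$$

By (8), wherever $\Theta_x$ is prescribed we must solve
$$\sum_{y\sim x}2\arctan e^{\eta_y-\xi_x}=\Theta_x,\qquad \eta_y=h(\xi_y).\tag{13}$$
Regard $\eta$ as an arbitrary family of real numbers. As $\xi_x$ increases, the sum decreases strictly from $\pi\deg x$ to $0$. So the first equation has a unique solution $\xi_x=F_x(\eta)$.

The function $F_x$ is nondecreasing in each $\eta_y$, and $F_x(\eta+m)=F_x(\eta)+m$ for constants $m$. Hence
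$$|F_x(\eta)-F_x(\tilde\eta)|\le\|\eta-\tilde\eta\|_\infty .$$
Where the radius is prescribed, let $F_x$ be constant, equal to the prescribed value of $\xi_x$. The same inequality holds.

The solutions $\xi$ now correspond, through $\eta=h(\xi)$ and $\xi=F(\eta)$, to the fixed points of $h\circ F$ in $\ell^\infty$. By (12), this map is a contraction with constant $q<1$. Banach's theorem gives exactly one fixed point. Lemma 3 gives the pattern, and (a) and (b) give the pair. ∎

The proof is also an algorithm: $k$ iterations starting from $\eta=0$ leave an error of at most $q^k\operatorname{artanh}q$, whatever the size of $G$. Infinite graphs need no growth condition. For example, the only hyperbolic ring pattern on all of $\mathbb Z^2$ with a given $q<1$ has $r\equiv0$.

## 7. Comparison with the wording of [BHS]

**Ring patterns.** Our definition is [BHS, Definition 4.3] written in terms of centres. Two circles through $p_e$ are orthogonal or tangent when their radii to $p_e$ are perpendicular or collinear.

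The orientation convention is that of [B, §2]: at each corner the contact points advance by less than $\pi$, in the direction given by the sign of $r_x$. This is our quarter-turn rule. Indeed, of the two right triangles with hypotenuse $p_xp_y$, the one with legs $|r_x|,R_y$ has the larger angle at $p_x$. Its orientation therefore decides the direction.

We take $q<1$ because $q=1$ gives $\lambda=0$, and then there is no cmc pair.

**Signs in the construction.** The radii (5) are those of [BHS, Theorems 6.1 and 12.1]. Up to one overall sign, (10) and (11) are their one-forms, with the edge lengths of the Koebe net taken with the signs in (6). Our form remains meaningful when $r_x=0$.

We orient the dual spheres by $\delta^*=-\lambda/\delta$ rather than $+\lambda/\delta$. The spheres are the same, and this is the choice for which the Darboux equation has the stated signs. Uniqueness in (a) needs the orientation of the pair to be fixed, because $(-c^*,-c)$ has the same Gauss map as $(c,c^*)$.

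**Rectangles.** A rectangle with white corners in [BHS, Theorems 11.2 and 12.2] is the subdivision of a rectangular grid $G$ into corner quadrilaterals. If the corners are labelled as circles rather than spheres, use the same pattern with vertices and faces exchanged. Lemma 1 and the integration of (10) work one quadrilateral at a time.

**Neumann data.** The boundary angle in [B, BHS] is signed. It equals $\Theta_v$ if $r_v>0$ and $\Theta_v-\pi\deg v$ if $r_v<0$. The critical point equations of their functional prescribe $\Theta_v$, so they are our equations (13). Part (c) solves them for every nonzero signed datum, read modulo $\pi\deg v$.

The sign cannot be prescribed in addition. On a rectangle, take $\Theta=\pi$ along the sides and $\Theta=2\pi/3$ at the corners, so that $\Theta_x\ge\frac\pi2\deg x$ everywhere. At a positive maximum of $\xi$, every term of (13) would be less than $\pi/2$. Hence $\xi\le0$ everywhere. At a corner, $\xi_v=h(\xi_f)-\log\tan(\pi/3)<0$. Its signed angle is thus $-\pi/3$, not $2\pi/3$.

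**Infinite boundary rings.** The remaining data admitted in [BHS] are the signed angle $0$ and the two endpoints of the Dirichlet interval. They mean $r_v=\pm\infty$ at a boundary vertex, where for the angle $0$ the sign must be specified.

The proof covers these data too. Prescribe the finite value $\eta_v=\pm\operatorname{artanh}q$, put $T(\pm\infty)=\pm1$ in (3), and define $n_v$ by (6). Condition (1) is then read as saying that $n_v$ does not depend on $e$. The factorization in Lemma 1 is unchanged, and Lemma 3 uses no loop around a boundary vertex. The ring becomes a pair of horocycles with ideal centre represented by $n_v$, so this boundary normal is lightlike.
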